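\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\bP}{\mathbf P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\let\eps\varepsilon

\title{Low-Temperature Sampling via Stochastic Domination}
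\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
Galanis and \v{S}tefankovi\v{c} recently analysed the hard-core, random-cluster and Ising models on random regular graphs (bipartite for hard-core), for every degree and throughout the low-temperature regime. They proved that Glauber dynamics from an extremal configuration reaches the corresponding phase in $n^{3/2+o(1)}$ steps, and that the full distribution can be sampled in time $n^{2+o(1)}$. We give a much shorter proof for all three models. It also lowers the exponent $3/2$ to $1$.

We show that the law of the chain stays stochastically below a Gibbs distribution whose external field decays geometrically. This needs one covariance inequality for increasing functions, and it replaces both the weak Poincar\'e inequalities and the annealed chain. For the hard-core model, the inequality comes from swapping a single disagreement component of two samples. For the other two models one sample suffices, because each phase is a subcritical percolation reweighted only through its cycles.
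\end{abstract}

\section{Introduction}

At low temperature a Gibbs distribution on a random regular graph splits into phases, and a local Markov chain takes exponential time to pass from one to another. One can still hope that Glauber dynamics equilibrates quickly inside a phase when it starts from the extremal configuration of that phase. Until recently this was known only for strong interactions or large degrees.

Galanis and \v{S}tefankovi\v{c}~\cite{GS26} removed these restrictions for three standard models. They study the disagreements of two independent samples in a double-planted model, and derive a weak Poincar\'e inequality by a canonical-path construction for each model. They then run an auxiliary chain through $n^{1/2+o(1)}$ annealing stages and compare it with Glauber dynamics.

We reprove their three theorems by a more direct route.
\begin{itemize}
\item A one-step comparison of Glauber dynamics with a tilted Gibbs distribution gives convergence from the extremal state. There are no warm starts or $L^2$ estimates, and the factor $n^{1/2}$ is not lost.
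\item One short induction, common to all models, replaces the three canonical-path encodings.
\item The Ising and random-cluster models need no second sample and no second moment.
\end{itemize}
No result of~\cite{GS26} is assumed. Section~\ref{sec:previous} lists the ideas that we keep from it.

\subsection{Our results}
Throughout, $d\ge3$ is fixed. Let $\cG_{n,d}$ be the uniform law on $d$-regular graphs $G=(V,E)$ with $n$ vertices. Let $\cG^{\rm bip}_{n,d}$ be the uniform law on $d$-regular bipartite graphs with sides $V^+,V^-$ of size $n$. An \emph{$\eps$-sample} is one whose law is within total variation distance $\eps$ of the target. Arithmetic operations have unit cost.

\subsubsection{Results for bipartite independent sets}
The hard-core distribution $\mu_G$ gives an independent set $I$ the weight $\lambda^{|I|}$. Put $M(I)=|I\cap V^+|-|I\cap V^-|$, and let $\mu_G^+$ and $\mu_G^-$ be $\mu_G$ conditioned on $M\ge0$ and on $M<0$. Write $X_t^\pm$ for the unrestricted Glauber dynamics started at $V^\pm$. The uniqueness threshold is $\lambda_c=(d-1)^{d-1}/(d-2)^d$.

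\begin{theorem}\label{thm:HC}
Fix $\lambda>\lambda_c$ and $K>0$. There is $t_*=n^{1+o(1)}$ such that, whp over $G\sim\cG^{\rm bip}_{n,d}$:
\begin{enumerate}
\item $X_t^\pm$ is an $n^{-K}$-sample from $\mu_G^\pm$ whenever $t_*\le t\le n^2$.
\item An $n^{-K}$-sample from $\mu_G$ can be generated in time $n^{2+o(1)}$.
\end{enumerate}
\end{theorem}

\subsubsection{Results for the Random-Cluster model}
Fix a real $q>2$, and write $Q=q-1$ and $\lambda=\e^\beta-1$. The random-cluster distribution $\pi_G$ gives $F\subseteq E$ the weight $\lambda^{|F|}q^{k(F)}$, where $k(F)$ counts the components of $(V,F)$. The critical point is $\beta_c=\log\frac{Q-1}{Q^{1-2/d}-1}$. Define an edge density $\fm=\fm(\beta,a)$ by
\begin{equation}\label{eq:density}
\frac{\fm}{1-\fm}=\lambda\,\frac{a^{2d-2}+Q}{(a^{d-1}+Q)^2},
\end{equation}
and let $\fm_c$ be the average of $\fm(\beta_c,1)$ and $\fm(\beta_c,Q^{2/d})$. This is the threshold used in~\cite{GS26}. The ordered phase $\pi_G^+$ is $\pi_G$ conditioned on $|F|>\fm_c|E|$, and the disordered phase $\pi_G^-$ is $\pi_G$ conditioned on the complement. Write $X_t^+$ and $X_t^-$ for single-edge Glauber dynamics started at $E$ and at $\emptyset$.

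\begin{theorem}\label{thm:RC}
Fix $q>2$. There is $\delta>0$ such that for all $K,\eta>0$, whp over $G\sim\cG_{n,d}$:
\begin{enumerate}
\item For all $\beta>\beta_c-\delta$, $X_t^+$ is an $n^{-K}$-sample from $\pi_G^+$ whenever $n^{1+\eta}\le t\le n^2$.
\item For all $0<\beta<\beta_c+\delta$, $X_t^-$ is an $n^{-K}$-sample from $\pi_G^-$ whenever $n^{1+\eta}\le t\le n^2$.
\item For all $\beta>0$, an $n^{-K}$-sample from $\pi_G$ can be generated in time $O(n^{1+\eta})$.
\end{enumerate}
\end{theorem}

\subsubsection{Results for the Ferromagnetic Ising model}
The Ising distribution $\nu_G$ on $\{0,1\}^V$ has a factor $\e^\beta$ for each monochromatic edge. Let $\nu_G^+$ be $\nu_G$ conditioned on having at least $n/2$ ones, and let $\nu_G^-$ be $\nu_G$ conditioned on the complement. Write $X_t^+$ and $X_t^-$ for Glauber dynamics started at all ones and at all zeros.

\begin{theorem}\label{thm:IS}
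Fix $\beta>\log\frac d{d-2}$ and $K>0$. There is $t_*=n^{1+o(1)}$ such that, whp over $G\sim\cG_{n,d}$:
\begin{enumerate}
\item $X_t^\pm$ is an $n^{-K}$-sample from $\nu_G^\pm$ whenever $t_*\le t\le n^2$.
\item An $n^{-K}$-sample from $\nu_G$ can be generated in time $n^{1+o(1)}$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:HC}--\ref{thm:IS} contain Theorems 1--3 of~\cite{GS26}.

\subsection{Previous Work}\label{sec:previous}
To our knowledge, \cite{GS26} gives the only earlier proof that covers these parameter ranges.

\medskip\noindent\textbf{Bipartite independent sets.}
Polymer methods handle large $\lambda$, starting with Jenssen, Keevash and Perkins~\cite{JKP}. For large $d$, all activities were reached by Kocurek, Oveis Gharan and Tjowasi~\cite{KOT} and by Narang and Perkins~\cite{NP}.

\medskip\noindent\textbf{Random-cluster model.}
Helmuth, Jenssen and Perkins~\cite{HJP} sample at all temperatures when $q$ is large. Galanis, Goldberg and Smolarova~\cite{GGS} analyse extremal starts by planting, for integer $q$ that must be large in the ordered regime. Worst-case starts outside the metastable window are treated in~\cite{BG,BGPZ,Li}.

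\medskip\noindent\textbf{Ferromagnetic Ising model.}
Gheissari and Sinclair~\cite{GhS} proved mixing within a phase for large $\beta$. The temperature range was widened in~\cite{GSS,PS,LS}, without reaching the threshold.

\medskip\noindent\textbf{Covariance inequalities.}
The argument of~\cite{GS26} follows the weak Poincar\'e framework of~\cite{HMRW}. Our inequality~\eqref{eq:cov} instead has the form of the monotone edge-count Poincar\'e inequality of Feng, Guo and Zhang~\cite[Lemma 14]{FGZ}, who study random-cluster dynamics at $q=2$. The idea of controlling a monotone chain through such an inequality should be credited to them. Lemma~\ref{lem:barrier} implements it with a phase restriction and an additive error. Covariances with the energy also drive the annealing analyses of~\cite{HJL,GSZ}.

\medskip\noindent\textbf{Other borrowed ideas.}
From~\cite{GS26} we keep the estimate on hard-core disagreement components, the outline of its proof (including the fixed-point calculation), and the selection of a phase by rejection with a product estimator. The expansion~\eqref{eq:expansion} also appears there, as a means of bounding a partition function from below. Here it describes the entire phase as a divide-and-colour model~\cite{Hag}. Like~\cite{GS26}, we compare the random-cluster model with a two-spin system, an idea found in~\cite{BBC}. Swapping a disagreement component goes back to van den Berg~\cite{vdB}. Lemma~\ref{lem:flip} is a recursive relative of the cutwidth bound of~\cite{BKMP}.

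Apart from textbook tools, we quote Ruozzi's Bethe bound~\cite{Ruo}, the BK inequality~\cite{BK}, expansion of random regular graphs~\cite{Bol}, a giant-component theorem~\cite{BR}, and a dynamic connectivity structure~\cite{HLT}. Each is stated where it is used.

\section{Proof Outline/Organization}

All three models are monotone, and each phase is an increasing event. Let $\mu_s$ be the phase tilted upwards by a field $s\ge0$, and let $f$ be increasing. One step of the \emph{zero-field} dynamics from $\mu_s$ lowers the mean of $f$ by an amount proportional to $s$ times the total influence of $f$. Reducing the field lowers the mean at a rate given by a covariance. If the influence bounds the covariance, then a step of the chain achieves at least as much as multiplying $s$ by $1-n^{-1-o(1)}$. After $n^{1+o(1)}$ steps the field is negligible.

This section proves that implication and a lemma on cluster flips. Sections~\ref{sec:HC}--\ref{sec:RC} treat the three models, each assuming one random graph estimate. Those estimates are proved in Sections~\ref{sec:graphHC} and~\ref{sec:graphRC}. Theorem~\ref{thm:HC} uses only this section and Sections~\ref{sec:HC} and~\ref{sec:graphHC}.

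\subsection{Preliminaries}
Write $m=|E|$. The \emph{excess} $\exc(H)$ of a graph $H$ is $|E(H)|-|V(H)|$ plus the number of its components. Fix a large constant $C_0$, to be chosen in terms of $K$, and put $\ell=\lceil C_0\log n\rceil$. A quantity is \emph{negligible}, written $\negl$, if it is $O(n^{-D})$ with $D\to\infty$ as $C_0\to\infty$. All estimates are uniform in the test function and over the stated parameter ranges.

Expectations over $G$ are computed in the configuration model, which is simple with probability $\Omega(1)$. The following standard properties hold whp.
\begin{enumerate}[label=(G\arabic*)]
\item Every connected subgraph with at most $\ell$ vertices has excess at most a constant $r=r(C_0)$.
\item For each $\gamma>0$ there is $\eps>0$ such that every subgraph whose components have at most $\eps n$ vertices has excess at most $\gamma n$. In particular, every subgraph has $o(n)$ cyclic components.
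\item In $\cG_{n,d}$, at least $h_0|U|$ edges leave each set $U$ with $|U|\le n/2$, for a constant $h_0>0$~\cite{Bol}.
\end{enumerate}
For (G1) and (G2), the expected number of $k$-sets that span at least $j\ge k$ edges is at most $\e^{O(k)}(k/n)^{j-k}$, and the number of cycles of any fixed length has bounded mean.

We encode each model as a weight $w>0$ on a set $\Omega\subseteq\{0,1\}^N$, so that the chain starts at the all-ones vector. We also define an operation $R_v$ that raises a configuration at a vertex $v$.
\begin{itemize}
\item \emph{Hard-core.} A one means occupied on $V^+$ and unoccupied on $V^-$, so $|x|=n+M$. For $v\in V^-$, $R_v$ removes $v$. For $v\in V^+$, it removes the neighbours of $v$ and inserts $v$.
\item \emph{Ising.} The coordinates are the spins, and $R_v$ sets the spin at $v$ to one.
\item \emph{Random-cluster.} A one is a present edge for the ordered phase, and an absent edge for the disordered phase. $R_v$ sets the $d$ coordinates at $v$ to one.
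\end{itemize}
The phase is then $\Lambda=\{x\in\Omega:|x|\ge k_0\}$ for an integer $k_0$. Write $x\to y$ if $y\in\Omega$ arises from $x$ by changing one zero to a one. In all our parameter ranges there is a constant $c_0\in(0,1]$ with $w(y)\ge c_0w(x)$ whenever $x\to y$. The Glauber kernel $P$ therefore satisfies $P(x,y)\ge c_0/(2N)$. Updating the same coordinate with the same uniform variable preserves the coordinatewise order, so $P$ maps increasing functions to increasing functions.

From now on $f:\Omega\to[0,1]$ is increasing. For $s\ge0$ let $\mu_s(x)\propto w(x)\e^{s|x|}\one_\Lambda(x)$. For a law $\mu$ on $\Omega$, write $\mu f$ for the mean of $f$ and set
\[
\Inf_\mu(f)=\sum_{x\to y}\mu(x)\big(f(y)-f(x)\big),\qquad
\cU_\mu(f)=\sum_{v\in V}\E_{x\sim\mu}\big[f(R_vx)-f(x)\big].
\]
We reach $R_vx$ from $x$ by at most $d+1$ upward moves. Each multiplies $\mu_s$ by at least $c_0$, and a given move serves $O(1)$ pairs $(x,v)$. Hence
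\begin{equation}\label{eq:raise}
\cU_{\mu_s}(f)=O\big(\Inf_{\mu_s}(f)\big).
\end{equation}
We say that $\mu$ satisfies the \emph{$(A,b)$ covariance inequality} if, for all increasing $f:\Omega\to[0,1]$,
\begin{equation}\label{eq:cov}
\Cov_\mu(f,|x|)\le A\,\Inf_\mu(f)+b.
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $X_t$ be Glauber dynamics from the all-ones vector. Let $s_0,t_0\ge0$ and $A\ge\max\{1,s_0\}$, and suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu_s$ satisfies the $(A,b)$ covariance inequality for all $s\in[0,s_0]$;
\item $\E f(X_{t_0})\le\mu_{s_0}f+b$ for all increasing $f:\Omega\to[0,1]$;
\item $\mu_0(|x|=k_0)\le b$.
\end{enumerate}
Then, with $\kappa=c_0/(6AN)$, every $t\ge t_0$ satisfies
\[
\|X_t-\mu_0\|_\TV\le N^2s_0\e^{-\kappa(t-t_0)}+2N(s_0+t+1)b.
\]
\end{lemma}
\begin{proof}
If $x\to y$ and $x\in\Lambda$, then $\mu_s(y)P(y,x)=\e^s\mu_s(x)P(x,y)$. Moves out of $\Lambda$ can only decrease $f$. Therefore
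\[
\mu_sf-\mu_sPf\ \ge\ (\e^s-1)\sum_{x\to y}\mu_s(x)P(x,y)\big(f(y)-f(x)\big)\ \ge\ 3\kappa sA\,\Inf_{\mu_s}(f).
\]
For $s\le s_0$ and $(1-\kappa)s\le u\le s$ we have $\mu_u\le\e^{\kappa sN}\mu_s\le3\mu_s$ pointwise. So (a) gives
\[
\mu_sf-\mu_{(1-\kappa)s}f=\int_{(1-\kappa)s}^s\Cov_{\mu_u}(f,|x|)\,du\ \le\ 3\kappa sA\,\Inf_{\mu_s}(f)+\kappa sb.
\]
Subtracting the two bounds yields the key comparison
\[
\mu_sPf\le\mu_{(1-\kappa)s}f+\kappa sb.
\]
Every $P^jf$ is increasing, so we may apply (b) and then iterate. With $s'=(1-\kappa)^{t-t_0}s_0$,
\[
\E f(X_t)\le\mu_{s'}f+(s_0+1)b\le\mu_0f+Ns'+(s_0+1)b.
\]
Couple a second copy $Y_t\le X_t$ of the chain, with $Y_0\sim\mu_0$. By (c), $\|\mu_0P-\mu_0\|_\TV\le b$, so $\|Y_t-\mu_0\|_\TV\le tb$. Taking $f=|x|/N$ gives
\[
\Pr[X_t\ne Y_t]\le\E|X_t|-\E|Y_t|\le N^2s'+N(s_0+t+1)b.\qedhere
\]
\end{proof}

In each model the covariance will first be bounded by the effect of flipping small clusters. The next lemma converts cluster flips into single moves. Let $\bP$ be a law on a finite set of \emph{states} $z$. Each state has an output $X(z)\in\Omega$ and a family of disjoint connected vertex sets, called its \emph{clusters}. Each cluster $C$ can be \emph{flipped}, giving a state $z^C$.

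\begin{lemma}\label{lem:flip}
Assume \textup{(G1)}. Suppose that for all $z$ outside a set of negligible probability, all clusters $C$ of $z$ with $|C|\le\ell$, and all $v\in C$, there is a sequence $z=z_0,\dots,z_j=z^C$ with $j=O(1)$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each step either leaves $R_vX$ unchanged, or flips a cluster that is contained in $C\setminus\{v\}$ and is at distance at most two from $v$;
\item $\bP(z)=O(\bP(z_i))$, and $(z_i,v)$ determines $z$ up to $O(1)$ possibilities.
\end{enumerate}
Then, with $\nu$ the law of $X$,
\[
\E\sum_{C:|C|\le\ell}\big|f(X(z))-f(X(z^C))\big|\le \e^{O((\log\log n)^2)}\,\cU_\nu(f)+\negl.
\]
\end{lemma}
\begin{proof}
Give a connected set $C$ the rank $\exc(G[C])+\lfloor\log_2|C|\rfloor+1$. If $G[C]$ has a cycle, choose $v$ on it. Otherwise choose a centroid $v$ of the tree $G[C]$. Either way, every connected subset of $C\setminus\{v\}$ has smaller rank than $C$.

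Let $T_k$ be the part of the left side that comes from clusters of rank at most $k$. Bound each term by the triangle inequality along its sequence. A step that preserves $R_vX$ costs at most the sum of $f(R_vX)-f(X)$ over its two ends. By (ii), such steps contribute $O(\cU_\nu(f))$ in total. Any other step is a term of $T_{k-1}$. That term is used by $O(\ell)$ pairs $(z,C)$, since there are $O(\ell)$ choices of $v$ and $C$ is the cluster of $z$ containing $v$. Thus
\[
T_k\le O(\ell)\,T_{k-1}+O(\cU_\nu(f))+\negl,\qquad T_0=0.
\]
By (G1), the ranks that occur are at most $r+\log_2\ell+1$.
\end{proof}

\section{Proof for Bipartite Independent Sets}\label{sec:HC}

Here $\mu_s(I)\propto\lambda^{|I|}\e^{sM(I)}$ on $\{M\ge0\}$. We need the following estimate, proved in Section~\ref{sec:graphHC}.

\begin{theorem}\label{thm:graphHC}
Fix $\lambda>\lambda_c$. There is $\theta>0$ such that whp the following holds for all $s\ge0$. For independent $I,J\sim\mu_s$, except with negligible probability, $M(I)$ and $M(J)$ exceed $\theta n$ and all components of $G[I\oplus J]$ have at most $\ell$ vertices.
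\end{theorem}

\subsection{A covariance inequality}
\begin{lemma}\label{lem:covHC}
Whp, $\mu_s$ satisfies the $(n^{o(1)},\negl)$ covariance inequality for all $s\ge0$.
\end{lemma}
\begin{proof}
Take states $z=(I,J)$ with law $\mu_s\otimes\mu_s$ and output $I$. The clusters are the components of $G[I\oplus J]$. The flip $z^C=(I^C,J^C)$ exchanges $I$ and $J$ on $C$. It produces two independent sets with the same product of weights.

Put $\Delta_C=M(I\cap C)-M(J\cap C)$. Then
\[
\Cov_{\mu_s}(f,M)=\E\big[f(I)(M(I)-M(J))\big]=\E\sum_Cf(I)\Delta_C.
\]
Keep only the terms in which $|C|\le\ell$ and $I^C,J^C$ lie in the phase. By Theorem~\ref{thm:graphHC} the other terms are negligible. On the remaining terms, $(z,C)\mapsto(z^C,C)$ is a measure-preserving involution that negates $\Delta_C$. Hence
\begin{equation}\label{eq:swap}
\Cov_{\mu_s}(f,M)\le\frac\ell2\,\E\sum_{C:|C|\le\ell}|f(I)-f(I^C)|+\negl.
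\end{equation}

We verify the hypothesis of Lemma~\ref{lem:flip} when $M(I),M(J)>\theta n$. Given $v\in C$, first move to $(R_vI,R_vJ)$. This removes $v$ from the disagreement set, together with its neighbours if $v\in V^+$. The rest of $C$ breaks into at most $d^2$ clusters, each within distance two of $v$. Flip them in turn to reach $(R_vI^C,R_vJ^C)$, and finally move to $z^C$.

The first and last steps preserve $R_vX$. All these states stay in the phase and have probability $\Omega(\bP(z))$. To recover $z$ from one of them, specify which of the $O(1)$ clusters near $v$ to flip back, and the original spins at $v$ and its neighbours. Now combine~\eqref{eq:swap}, Lemma~\ref{lem:flip} and~\eqref{eq:raise}.
\end{proof}

\subsection{Proof of Rapid Mixing for Glauber Dynamics}\label{sec:mixHC}
\begin{proof}[Proof of Theorem~\ref{thm:HC}, part 1]
Let $L=\lceil\log^2n\rceil$, and apply Lemma~\ref{lem:barrier} with $s_0=L$ and $t_0=0$. Condition (a) is Lemma~\ref{lem:covHC}, and (c) follows from Theorem~\ref{thm:graphHC}. Every independent set reaches $V^+$ by upward moves, so
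\[
1/\mu_L(V^+)\le(1+\e^{-L}/c_0)^{2n}=1+\negl.
\]
This gives (b), and the claim for $X_t^+$ follows. Exchanging the sides treats the phase $\{M\le0\}$, in which $\{M=0\}$ has negligible probability.
\end{proof}

The same proof applies with $w(I)=\lambda^{|I|}\e^{sM(I)}$, uniformly in $s\ge0$. So every $\mu_s$ can be sampled with negligible error in time $n^{1+o(1)}$.

\subsection{From Phase Samplers to a Global Sampler}
Phase samples are now cheap enough that we can draw all of them independently.

\begin{proof}[Proof of Theorem~\ref{thm:HC}, part 2]
It suffices to choose a phase with the correct probability. For real $s$ let
\[
z(s)=\sum_{I:M(I)\ge0}\lambda^{|I|-n}\e^{-s(n-M(I))}.
\]
The plus phase has weight $\lambda^nz_+$, where $z_+=z(0)$. We have $z(s)\ge1$ and $z(L)=1+\negl$, and $z(-s)\le\e^{ns}z_+$ for $s\ge0$. Put $h=1/(nL^2)$, draw independent $I_j\sim\mu_{jh}$ for $1\le j\le nL^3$, and set $W_+=\exp\big(h\sum_j(n-M(I_j))\big)$. For integers $1\le p\le L$ the moments telescope:
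\[
\E W_+^p=\prod_j\frac{z((j-p)h)}{z(jh)}=\prod_{i=0}^{p-1}\frac{z(-ih)}{z(L-ih)}\le2z_+^p.
\]
The case $p=1$ gives $\E W_+=(1-\negl)z_+$. The case $p=L$ gives $\E[W_+;W_+>2z_+]\le2^{2-L}z_+$. The case $p=2$ and the Paley--Zygmund inequality give $\Pr[W_+\ge z_+/2]\ge1/9$. Define $z_-$ and $W_-$ by exchanging the sides. This counts $\{M=0\}$ twice, which is a negligible error.

Draw $L$ copies of each estimator, and let $B$ be four times the largest value seen. Except with negligible probability, $2\le B/\max\{z_+,z_-\}\le8$. Now make up to $L$ attempts. In each, choose a uniform sign, draw a fresh $W_\pm$, and accept the sign with probability $\min\{1,W_\pm/B\}$. An attempt returns $\pm$ with probability $(1-\negl)z_\pm/(2B)$, and these two probabilities sum to at least $1/17$. So the first accepted sign has the right law up to negligible error. In total we use $O(nL^4)$ phase samples, each with negligible error.
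\end{proof}

\section{Proof for the Ferromagnetic Ising Model}\label{sec:IS}

\subsection{Lifting spins to percolation clusters}
Let $B$ be a symmetric $2\times2$ matrix with positive entries and positive determinant. Give $\sigma\in\{0,1\}^V$ the weight $\prod_{uv\in E}B_{\sigma_u\sigma_v}$. A positive symmetric probability matrix $p$, with marginal $\alpha$, is a \emph{fixed point} (of belief propagation) if for some real $\Psi$
\begin{equation}\label{eq:fixed}
B_{ij}=\e^{\Psi}\,p_{ij}\,(\alpha_i\alpha_j)^{-(1-1/d)}.
\end{equation}
Then $\det p>0$, so $p_{ij}=(1-\tau)\alpha_i\alpha_j+\tau\alpha_i\one_{i=j}$ for some $\tau\in(0,1)$. The fixed point is \emph{stable} if $(d-1)\tau<1$.

Define a law $\bP$ as follows. Form $\omega\subseteq E$ by keeping each edge independently with probability $\tau$. Call the components of $(V,\omega)$ \emph{clusters}, and give each an independent colour with law $\alpha$. Let $\sigma$ be the resulting colouring of $V$. By~\eqref{eq:fixed} and regularity,
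\begin{equation}\label{eq:expansion}
\prod_{uv\in E}B_{\sigma_u\sigma_v}
=\e^{m\Psi}\prod_v\alpha_{\sigma_v}\prod_{uv\in E}\Big(1-\tau+\tau\frac{\one_{\sigma_u=\sigma_v}}{\alpha_{\sigma_u}}\Big)
=\e^{m\Psi}\sum_\omega\bP(\omega,\sigma)\,\rho_0(\omega,\sigma).
\end{equation}
Here $\rho_0=\prod_C\alpha_{\sigma_C}^{-\exc(C)}$, with each cluster $C$ viewed as a subgraph of $\omega$. Thus only cyclic clusters are reweighted, and at a stable fixed point the percolation is subcritical.

\begin{lemma}\label{lem:fixed}
Let $B_{ij}=W^{\one_{i=j}}\e^{s(i+j)/d}$ with $W>1$ and $s\ge0$. A fixed point with $\alpha_1>1/2$ exists if and only if $s>0$ or $W>d/(d-2)$. It is unique and stable, and it extends continuously to all nearby $(W,s)$, including negative $s$.
\end{lemma}
\begin{proof}
Let $g(h)=\log\frac{W\e^h+1}{W+\e^h}$. Equation~\eqref{eq:fixed} says that $p_{ij}\propto W^{\one_{i=j}}\e^{h(i+j)}$ with $h=s+(d-1)g(h)$. Moreover
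\[
\frac{\alpha_1}{\alpha_0}=\e^{h+g(h)},\qquad\tau=g'(h)=\frac{W^2-1}{W^2+1+2W\cosh h}.
\]
The function $g$ is odd, increasing, bounded, and strictly concave for $h>0$. So a positive solution exists exactly when $s>0$ or $(d-1)g'(0)>1$. It is unique and has $(d-1)g'(h)<1$. The implicit function theorem gives the last claim.
\end{proof}

We allow a little more generality, for use in Section~\ref{sec:RC}. A state is $z=(\omega,\sigma,\xi)$, where the $\xi_e$ are additional independent edge variables with finitely many values. The output $X$ is either $\sigma$, or an edge configuration whose value at $e=uv$ is a function of $(\sigma_u,\sigma_v,\omega_e,\xi_e)$. The weight is $\rho=\prod_C\rho_C$. The factor $\rho_C$ depends only on the cluster $C$, its colour, and the variables $\xi_e$ on its edges. We assume that $1\le\rho_C\le\Gamma^{\exc(C)}$ for a constant $\Gamma$, that $\alpha_0,\alpha_1=\Omega(1)$, and that $\tau\le1/2$. Define the typical event
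\[
\cT=\{\text{all clusters have at most $\ell$ vertices, and }\exc(\omega)\le C_0\log n/\log\log n\}.
\]

\begin{definition}\label{def:rep}
A phase with weights $w\one_\Lambda$ is \emph{represented} by $(\bP,X,\rho)$, with scale $Z_*$, if
\begin{enumerate}[label=(P\arabic*)]
\item $\sum_x\big|w(x)\one_\Lambda(x)/Z_*-\E[\rho\one_\cT;X=x]\big|$ is negligible;
\item $\bP(\cT^c)$ and $\bP(|X|\le k_0+\theta n)$ are negligible, for a constant $\theta>0$.
\end{enumerate}
\end{definition}

On $\cT$ we have $1\le\rho\le n^{o(1)}$. So a represented phase $\mu$ has total weight $Z_*n^{\pm o(1)}$. Also, each of $\mu$ and the law of $X$ is at most $n^{o(1)}$ times the other, up to negligible mass. In particular
\begin{equation}\label{eq:margin}
\mu(|x|\le k_0+\theta n)=\negl.
\end{equation}
The following estimate is proved in Section~\ref{sec:graphRC}.

\begin{theorem}\label{thm:graphIS}
Fix $\beta>\log\frac d{d-2}$ and $s_0>0$. Whp, for all $s\in[0,s_0]$, the Ising plus phase with field $s$ is represented by $(\bP,\sigma,\rho_0)$ at the fixed point of Lemma~\ref{lem:fixed}, with scale $\e^{m\Psi}$.
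\end{theorem}

\subsection{A covariance inequality}
\begin{lemma}\label{lem:covrep}
Under \textup{(G1)}, a represented phase $\mu$ satisfies the $(n^{o(1)},\negl)$ covariance inequality.
\end{lemma}
\begin{proof}
Generate $z$ from independent coordinates $\zeta=(\zeta_j)$: the $\omega_e$, the $\xi_e$, and one colour per vertex. Each cluster takes the colour of its first vertex in a fixed order. Let $\zeta'$ be an independent copy, and let $\zeta^j$ be $\zeta$ with $\zeta_j$ replaced by $\zeta_j'$. Set
\[
\cD(\phi)=\sum_j\E|\phi(\zeta)-\phi(\zeta^j)|,\qquad g=f(X),\qquad H=|X|.
\]

\emph{Step 1: resampling versus Glauber moves.} We check the hypothesis of Lemma~\ref{lem:flip}, where a flip changes the colour of a cluster. Given $v\in C$, delete the $\omega$-edges at $v$, flip the at most $d+1$ resulting pieces of $C$, and restore the edges. Deleting, restoring and flipping $\{v\}$ all preserve $R_vX$. Property (ii) holds because $\tau\le1/2$ and $\alpha_0,\alpha_1=\Omega(1)$, and because each step can be undone from $O(1)$ bits.

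Resampling a vertex colour either does nothing or flips that vertex's cluster. Resampling $\xi_e$ preserves $R_vX$ for $v\in e$. For the coordinate $\omega_e$, exchangeability lets us assume that $e$ is inserted. This flips at most one cluster meeting $e$, and is followed by a step that preserves $R_vX$ for $v\in e$. A cluster $C$ is involved for $O(|C|)$ coordinates, and a flip changes $\bP$ by a bounded factor. Lemma~\ref{lem:flip}, the comparison of $\mu$ with the law of $X$, and~\eqref{eq:raise} now give
\begin{equation}\label{eq:step1}
\cD(g)\le n^{o(1)}\Inf_\mu(f)+\negl.
\end{equation}

\emph{Step 2: the product measure.} Let $\zeta^{[j]}$ be $\zeta$ with its first $j$ coordinates taken from $\zeta'$. Telescoping gives $\E|g-\E g|\le\E|g(\zeta)-g(\zeta')|\le\cD(g)$. Telescoping $H(\zeta)-H(\zeta')$, and exchanging $\zeta_j$ with $\zeta_j'$ in the $j$th term, gives the standard identity (see~\cite{Cha})
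\[
\Cov(\phi,H)=\frac12\sum_j\E\Big[\big(\phi(\zeta)-\phi(\zeta^j)\big)\big(H(\zeta^{[j-1]})-H(\zeta^{[j]})\big)\Big].
\]
The last factor is $O(\ell)$ except with negligible probability. Hence, whenever $|\phi|\le n$,
\begin{equation}\label{eq:step2}
|\Cov(\phi,H)|\le O(\ell)\,\cD(\phi)+\negl.
\end{equation}

\emph{Step 3: the weight.} Put $\tilde\rho=\rho\one_\cT$, $\bar g=\E[\tilde\rho g]/\E\tilde\rho$ and $\phi=\tilde\rho\,(g-\bar g)$. We have $\E\tilde\rho\ge1/2$ and $\E\phi=0$, so (P1) gives
\[
\Cov_\mu(f,|x|)\le2|\Cov(\phi,H)|+\negl.
\]
In bounding $\cD(\phi)$ we may assume that $\zeta,\zeta^j\in\cT$, at negligible cost. We may also assume $\rho(\zeta)\ge\rho(\zeta^j)$, at the cost of a factor two. Then
\[
|\phi(\zeta)-\phi(\zeta^j)|\le\rho(\zeta^j)\,|g(\zeta)-g(\zeta^j)|+\big(\rho(\zeta)-\rho(\zeta^j)\big)\,|g(\zeta)-\bar g|.
\]
The weight can decrease only if the vertex or edge of coordinate $j$ meets a cyclic cluster of $\zeta$. On $\cT$ there are $O(\ell\log n)$ such coordinates. Also $|\bar g-\E g|\le n^{o(1)}\E|g-\E g|$. Therefore
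\[
\cD(\phi)\le n^{o(1)}\big(\cD(g)+\E|g-\E g|\big)+\negl\le n^{o(1)}\cD(g)+\negl.
\]
Combine this with~\eqref{eq:step1} and~\eqref{eq:step2}.
\end{proof}

\subsection{Proof of rapid mixing for Glauber}\label{sec:mixIS}
\begin{proof}[Proof of Theorem~\ref{thm:IS}]
Apply Lemma~\ref{lem:barrier} with $s_0=2\beta d$ and $t_0=\lceil N\log^2n\rceil$. Conditions (a) and (c) follow from Theorem~\ref{thm:graphIS}, Lemma~\ref{lem:covrep} and~\eqref{eq:margin}.

For (b), every coordinate is updated by time $t_0$ except with negligible probability. An update produces a one with odds at most $\e^{\beta d}$. Under $\mu_{s_0}$, the conditional odds of a one are always at least $\e^{\beta d}$, since $\Lambda$ is increasing. So the product measure with these odds lies stochastically between the two laws, which proves (b).

Spin reversal gives the minus phase. Reversing all spins of a plus sample with probability $1/2$ gives a sample from $\nu_G$. In both cases balanced configurations are negligible by~\eqref{eq:margin}.
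\end{proof}

\section{Proofs for the random-cluster model}\label{sec:RC}

\subsection{Lifting edge subsets to percolation clusters}
Write $w(F)=\lambda^{|F|}q^{k(F)}$. Let $\sigma\in\{0,1\}^V$ be constant on the components of $F$, and let $F_0$ be the set of edges of $F$ with colour $0$. Define the reference weight
\[
\hat w(\sigma,F)=\lambda^{|F|}Q^{|\sigma^{-1}(0)|-|F_0|}.
\]
A component of excess $j$ contributes a factor $1$ in colour $1$ and $Q^{1-j}$ in colour $0$. By (G2) only $o(n)$ components are cyclic, so
\begin{equation}\label{eq:ref}
w(F)=\sum_\sigma Q^{\exc(F_0)}\hat w(\sigma,F),\qquad w(F)\le\e^{o(n)}\sum_\sigma\hat w(\sigma,F).
\end{equation}
Summing $\hat w$ over $F$ gives the two-spin system with $B_{00}=Q^{2/d}(1+\lambda/Q)$, $B_{01}=Q^{1/d}$ and $B_{11}=1+\lambda$. Up to a constant factor, this is the matrix of Lemma~\ref{lem:fixed} with field
\[
s=\frac d2\log\frac{1+\lambda}{1+\lambda/Q}-\log Q.
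\]
This field has the sign of $\beta-\beta_c$. Writing $\alpha_1/\alpha_0=a^d/Q$, equation~\eqref{eq:fixed} becomes
\begin{equation}\label{eq:RCfixed}
\Big(\frac{p_{ij}}{\alpha_i\alpha_j}\Big)=(1-\tau)\begin{pmatrix}a(1+\lambda/Q)&1\\1&(1+\lambda)/a\end{pmatrix},
\qquad\lambda(a^{d-1}-a)=(a-1)(a^{d-1}+Q).
\end{equation}

For the disordered phase we use $a=1$. It has $\alpha_1=1/q<1/2$, so by the mirror image of Lemma~\ref{lem:fixed} it is stable for $\beta\le\beta_c$. For the ordered phase and $\beta\ge\beta_c$ we use the stable fixed point with $\alpha_1>1/2$, which is the largest root $a$. At $\beta_c$ it is the mirror image of $a=1$, namely $a=Q^{2/d}$. For larger $\beta$ it has $a\ge Q^{2/d}$, because the value of $\lambda$ given by~\eqref{eq:RCfixed} is continuous in $a>1$ and tends to infinity. Both choices extend as stable fixed points slightly across $\beta_c$, with $a\ge1$.

Given $\sigma$, edges are independent both in~\eqref{eq:expansion} and under $\hat w$. A monochromatic edge is absent with the following probabilities:
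\[
\begin{array}{c|cc}
&\text{colour }0&\text{colour }1\\\hline
\text{absent from }\omega&a^{-1}(1+\lambda/Q)^{-1}&a\,(1+\lambda)^{-1}\\
\text{absent from }F&(1+\lambda/Q)^{-1}&(1+\lambda)^{-1}
\end{array}
\]
Couple $\omega_e$ and $F_e$ monotonically, and use $\xi_e$ to generate $F_e$ from $\omega_e$ and the colours. This extends $\bP$, with output $X=F$, so that
\begin{equation}\label{eq:RCexp}
\hat w(\sigma,F)=\e^{m\Psi}\sum_\omega\bP(\omega,\sigma,F)\,\rho_0(\omega,\sigma).
\end{equation}
Since $a\ge1$ we have $F_0\subseteq\omega$. When $a=1$ we have simply $F=\omega$. Hence $\rho=Q^{\exc(F_0)}\rho_0$ factorises over clusters as Section~\ref{sec:IS} requires, with $\Gamma=Q/\min_i\alpha_i$.

Finally, take one edge with end colours drawn from $p$, and generate $F_e$ from the table. By~\eqref{eq:RCfixed}, it is present with probability $\fm(\beta,a)$ as defined in~\eqref{eq:density}. This quantity increases in $\beta$ and in $a\ge1$. So it is below $\fm_c$ for the disordered choice and above $\fm_c$ for the ordered one. In the ordered case, given that one specified end has colour $1$, the edge is present with probability
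\begin{equation}\label{eq:super}
\mathfrak p=\big(1+a^{-1}+\dots+a^{-(d-2)}\big)^{-1}>\frac1{d-1}.
\end{equation}

\subsection{The random graph estimate}
The following is proved in Section~\ref{sec:graphRC}.

\begin{theorem}\label{thm:graphRC}
There is $\delta=\delta(d,q)>0$ such that, for every $\beta_0$, whp the following hold.
\begin{enumerate}
\item For all $\beta\in(0,\beta_c+\delta]$, the construction above represents $\pi_G^-$ with scale $\e^{m\Psi}$.
\item For all $\beta\in[\beta_c-\delta,\beta_0]$, it represents $\pi_G^+$ with scale $q\e^{m\Psi}$.
\end{enumerate}
\end{theorem}

\subsection{A covariance inequality for large $\beta$}
As $\beta\to\infty$ we have $\alpha_0\to0$, so Lemma~\ref{lem:covrep} is not uniform there. In that range a crude version of~\eqref{eq:swap} is enough.

\begin{lemma}\label{lem:large}
For every $\eta>0$ there is $\beta_0=\beta_0(\eta,C_0)$ such that whp, for all $\beta\ge\beta_0$, $\pi_G^+$ satisfies the $(n^\eta,\negl)$ covariance inequality and $\pi_G^+(|F|=k_0)$ is negligible.
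\end{lemma}
\begin{proof}
Under $\pi_G$, any $j$ given edges are all absent with probability at most $(q/\lambda)^j$. If no component of $F$ exceeds $0.9n$ vertices, then some union of components has between $0.1n$ and $n/2$ vertices. So for large $\beta$, by (G3) and union bounds, with probability at least $1-\e^{-n}$ we have $|F|>k_0$ and a component larger than $0.9n$. We may therefore work with $\pi_G$.

Consider pairs $(F,U)$, where $U$ is a union of components of $F$ and $|U|\le n/2$. Give such a pair the weight $\lambda^{|F|}$, times $Q$ for each component in $U$. The sum over $U$ is at most $w(F)$, and it equals $w(F)/q$ when $F$ has a component larger than $0.9n$. So the law of $F$ is within $O(\e^{-n})$ of $\pi_G$, and is at most $2q\pi_G$ pointwise.

Take independent pairs $(F,U)$ and $(F',U')$. If $C$ is a component of $G[U\cup U']$, then $C\cap U$ or $C\cap U'$ has at least $|C|/2$ vertices. All edges leaving that set are absent from the corresponding sample. At most $(\e d)^j$ connected $j$-sets contain a given vertex. So by (G3), some $C$ has more than $k=\eta'\log n$ vertices with probability at most
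\[
4qn\sum_{j>k}(2\e d)^j(q/\lambda)^{h_0j/2}.
\]
For any fixed $\eta'>0$ this is at most $n^{-C_0}$ once $\beta_0$ is large. Restrict to the event that there is no such $C$ and that $|U\cup U'|\le n/2$.

Partition $E$ into \emph{blocks}: the edges meeting each $C$ form one block, and every other edge is a block by itself. We may exchange the two samples on a block, also exchanging $U$ and $U'$ on its set $C$. This preserves the product weight, the blocks and our event. As in~\eqref{eq:swap}, and because $F\cup S$ lies above both versions of $F$ for a block $S$,
\[
\Cov_{\pi_G}(f,|F|)\le2q\,dk\sum_S\E_{\pi_G}\big[f(F\cup S)-f(F)\big]+\negl.
\]
Here $S$ runs over all possible blocks. Insert the edges of $S$ one at a time. Insertions do not decrease $w$, since $\lambda\ge q$. A given insertion arises from $\e^{O(k)}$ pairs $(F,S)$, with a constant that depends only on $d$. So the right side is at most $\e^{O(k)}\Inf_{\pi_G}(f)+\negl$. Take $\eta'$ small.
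\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:RC}}
\begin{proof}
A field $s$ replaces $\lambda$ by $\lambda\e^s$ in the ordered phase and by $\lambda\e^{-s}$ in the disordered phase. So Theorem~\ref{thm:graphRC}, Lemmas~\ref{lem:covrep} and~\ref{lem:large}, and~\eqref{eq:margin} give conditions (a) and (c) of Lemma~\ref{lem:barrier}, with $A=n^{\eta/2}$. The conditional odds that an edge is present under $\pi_G$ are $\lambda$ or $\lambda/q$. So the argument of Section~\ref{sec:mixIS} gives (b) with $s_0=\log q$. This proves parts 1 and 2.

For part 3, first let $|\beta-\beta_c|\le\delta$. Choose a phase with probability proportional to its scale $Z_*$, and draw a state from its law $\bP$. Accept $F$ with probability $\rho\one_\cT/\rho_{\max}$, where $\rho_{\max}=\Gamma^{C_0\log n/\log\log n}$ and $\Gamma$ is common to both phases. By (P1), the accepted set has law $\pi_G$ up to negligible error. Each attempt takes time $O(n)$, and $\rho_{\max}\log^2n=n^{o(1)}$ attempts suffice.

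Now let $|\beta-\beta_c|>\delta$. At $\beta_c$ the two fixed points are mirror images and have the same $\Psi$, so the phase weights agree up to a factor $n^{o(1)}$. Suppose that $\lambda$ is multiplied by $u>1$ from its critical value. The disordered weight grows by at most $u^{\fm_cm}$. By~\eqref{eq:margin}, the ordered weight grows by at least $\frac12u^{\fm_cm+\theta n}$. The case $u<1$ is symmetric. So one phase carries all but exponentially small mass, and we run Glauber dynamics for it, using parts 1 and 2 with $\eta/2$. Each step needs $O(1)$ edge updates and connectivity queries, which take amortised time $O(\log^2n)$~\cite{HLT}.
\end{proof}

\section{Disagreement Components for Hard-Core}\label{sec:graphHC}

\subsection{A first-moment lemma}
We state the lemma in a form that also serves Section~\ref{sec:graphRC}. Each vertex has a spin and each edge has a mark, both from finite sets. An edge with end spins $i,j$ and mark $k$ has weight $B(i,j,k)\ge0$, and a configuration has the product weight. Its \emph{statistics} are the law $p$ of the end spins and mark $(S,S',T)$ of a uniform edge. In $\cG_{n,d}$, the weight $B$ is symmetric in the spins and the edge is oriented at random. In the bipartite case the edge points from $V^+$ to $V^-$, and spins on different sides count as distinct.

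Counting pairings with Stirling's formula, as in~\cite{MWW,GSV}, bounds the expected total weight of configurations with statistics $p$ by $n^{O(1)}\e^{m\Phi(p)}$. Here, with $H$ denoting entropy,
\[
\Phi(p)=H(S,S',T)-\big(1-\tfrac1d\big)\big(H(S)+H(S')\big)+\E\log B(S,S',T).
\]
Declare some edge types \emph{open}. Given that one end of an edge has spin $i$, let $D_{ij}$ be the probability that the edge is open and its other end has spin $j$. Call $p$ \emph{subcritical} if every spin has positive probability and $D$ has spectral radius below $1/(d-1)$.

\begin{lemma}\label{lem:moment}
Suppose that $\Phi$ has a unique maximiser $p^*$ on a closed set $\mathcal R$, and that $p^*$ is subcritical. Fix a neighbourhood of $p^*$. There is $c>0$ such that, among configurations with statistics in $\mathcal R$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item those with statistics outside the neighbourhood have expected weight $O(\e^{m\Phi(p^*)-cn})$;
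\item those with an open component of more than $k$ vertices have expected weight at most $n^{O(1)}\e^{m\Phi(p^*)-ck}$.
\end{enumerate}
The bounds are uniform over compact families of such weights $B$ with a common support.
\end{lemma}
\begin{proof}
There are polynomially many statistics, so (a) follows by compactness. For (b) we may therefore fix the spins, and fix statistics within a small distance $\eps$ of $p^*$. All marked pairings with these data have equal weight, so consider a uniform one.

Explore the open component of a vertex, exposing one half-edge at a time. During the first $\eps n$ steps, the type of each exposed edge has conditional law within $O(\eps)$ of that given by $p^*$. Choose a positive vector $u$ with $(d-1)Du<u$ in every coordinate. Give each half-edge at a vertex of spin $i$ the value $u_i$. The total value of the unexposed half-edges at discovered vertices has bounded increments. For small $\eps$, it has uniformly negative drift until it reaches zero. Azuma's inequality at time $\min\{k-1,\lfloor\eps n\rfloor\}$ bounds the probability of finding more than $k$ vertices by $O(\e^{-ck})$. Sum over starting vertices and statistics.

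Uniformity holds because a unique maximiser depends continuously on $B$.
\end{proof}

\subsection{Vertex-edge statistics}
For the hard-core model with field $s$ there are no marks, and
$B(i,j)=\one_{ij=0}(\lambda\e^s)^{i/d}(\lambda\e^{-s})^{j/d}$.
The statistics are determined by the occupied fractions $\alpha$ of $V^+$ and $\alpha'$ of $V^-$. Write $\Psi(s)=\max\Phi$.

\begin{lemma}\label{lem:HCmax}
Let $\lambda>\lambda_c$ and $s\ge0$. Then $\Phi$ has a maximiser $p_s$ with $\alpha>\alpha'>0$ and
\begin{equation}\label{eq:HCstable}
(d-1)^2\frac{\alpha\alpha'}{(1-\alpha)(1-\alpha')}<1.
\end{equation}
There is no other maximiser, except for the mirror image of $p_0$ when $s=0$.
\end{lemma}
\begin{proof}
At each boundary point, $\Phi$ has derivative $+\infty$ in some feasible direction. So maximisers are interior critical points. In terms of $(x,y)=(\alpha,\alpha')/(1-\alpha-\alpha')$, these satisfy
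\[
x(1+y)^{d-1}=\lambda\e^s,\qquad y(1+x)^{d-1}=\lambda\e^{-s}.
\]
Multiplying the equations shows that $x(1+x)^{d-1}=\lambda\e^u$ and $y(1+y)^{d-1}=\lambda\e^{-u}$ for some real $u$. This $u$ determines $x$, $y$ and $s$, and $\alpha>\alpha'$ means $u>0$. Put $\hat x=(d-1)x/(1+x)$ and $\hat y=(d-1)y/(1+y)$. Then $\hat x\hat y$ is the left side of~\eqref{eq:HCstable}. For $u>0$,
\[
\frac{\mathrm ds}{\mathrm du}=\frac{1-\hat x\hat y}{(1+\hat x)(1+\hat y)},\qquad
\frac{\mathrm d\log(\hat x\hat y)}{\mathrm du}=\frac1{1+dx}-\frac1{1+dy}<0.
\]
At $u=0$ we have $s=0$. There $\lambda>\lambda_c$ gives $x=y>1/(d-2)$, that is, $\hat x\hat y>1$. So $s(u)$ first decreases and then increases, and it tends to infinity since $\e^s\ge x/\lambda$. Hence each $s\ge0$ is attained at exactly one $u>0$, where $\hat x\hat y<1$.

For $s>0$, exchanging $\alpha$ and $\alpha'$ shows that a maximiser has $\alpha\ge\alpha'$, and equality would force $s=0$. For $s=0$, the symmetric critical point has $\alpha>1/d$. There the second derivative of $\Phi$ in the direction $(1,-1)$ is $\frac2d\big(\frac{d-1}{1-\alpha}-\frac1\alpha\big)>0$, so it is not a maximiser.
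\end{proof}

\subsection{Proof of Theorem~\ref{thm:graphHC}}
\begin{proof}
\emph{Large fields.} Removing vertices of $V^-$ preserves the phase. So $\mu_s(U\subseteq I)\le(\lambda\e^{-s})^{|U|}$ for $U\subseteq V^-$. A connected set of $\ell+1$ vertices has at least $\ell/d$ of them in $V^-$. Hence, for $s$ above a large constant $s_1$, a component larger than $\ell$ has probability at most
\[
2n(\e d)^{\ell+1}(2\lambda\e^{-s})^{\ell/d}=\negl.
\]
Also $\mu_s(M\le\theta n)$ decreases in $s$. It remains to treat $s\in[0,s_1]$.

\emph{The partition function.} Let $Z_s=\sum_I\lambda^{|I|}\e^{sM(I)}$, and let $Z_s^+$ be the part with $M\ge0$. Ruozzi~\cite{Ruo} proved that a two-spin system with $B_{00}B_{11}\ge B_{01}B_{10}$ has partition function at least its Bethe approximation. On a $d$-regular graph, that approximation is at least $\e^{m\Phi(p)}$ for every $p$. Complementing the spins on $V^-$ puts our model in this class, so $Z_s\ge\e^{m\Psi(s)}$.

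By Markov's inequality, whp $Z_s-Z_s^+\le Z_0\le n^{O(1)}\e^{m\Psi(0)}$ for all $s\ge0$. Since $\alpha>\alpha'$ at each $p_s$, the function $\Psi$ is increasing and $\Psi(s)\ge\Psi(0)+\Omega(s)$. So for a large constant $C$ and $s'=s+C\log n/n$,
\begin{equation}\label{eq:lower}
Z_s^+\ge n^{-C}Z_{s'}^+\ge\tfrac12n^{-C}\e^{m\Psi(s')}\ge\tfrac12n^{-C}\e^{m\Psi(s)}.
\end{equation}

\emph{Pairs.} A pair $(I,J)$ is a configuration with spins in $\{0,1\}^2$. Write $\Phi_2$ for its functional. Let $Y_i=(S_i,S_i')$ be the end spins of a random edge in the $i$th sample. Then
\[
H(Y_1,Y_2)=H(Y_1)+H(Y_2\mid Y_1),\qquad H(S_1,S_2)\ge H(S_1)+H(S_2\mid Y_1),
\]
and likewise for $S'$. As in the usual entropy proof of tensorisation, this gives
\[
\Phi_2\le\Phi(\text{law of }Y_1)+\E\,\Phi(\text{law of $Y_2$ given }Y_1)\le2\Psi(s).
\]
Let $\mathcal R$ be the set of statistics with $\alpha\ge\alpha'$ in both samples. Equality on $\mathcal R$ forces $Y_1\sim p_s$, and by symmetry $Y_2\sim p_s$. The conditional laws of $Y_2$ must be maximisers that average to $p_s$, so all of them equal $p_s$. Hence $p_s\otimes p_s$ is the unique maximiser on $\mathcal R$.

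Declare an edge open if both ends lie in $I\oplus J$. Under $p_s\otimes p_s$, an edge at a disagreement in $V^+$ is open with probability $\alpha'/(1-\alpha)$. At a disagreement in $V^-$ the probability is $\alpha/(1-\alpha')$. So~\eqref{eq:HCstable} is exactly subcriticality.

Apply Lemma~\ref{lem:moment}(b) with $k=\ell$. Apply part (a) at $s=0$, with $\theta$ equal to half the value of $\alpha-\alpha'$ at $p_0$. Use Markov's inequality on a grid of mesh $1/n$ in $[0,s_1]$, and divide by the square of~\eqref{eq:lower}. This proves the theorem on the grid. Between grid points, $\mu_s$ changes by a factor at most $\e$.
\end{proof}

\section{Percolation Clusters for Ising and Random Cluster}\label{sec:graphRC}

\subsection{Cycles in subcritical percolation}
Let $\cL_\eps$ be the event that $\omega$ has a cluster with more than $\eps n$ vertices.

\begin{lemma}\label{lem:cycles}
Fix $\bar\tau<1/(d-1)$ and $\Gamma\ge1$. For all small $\eps>0$, whp the following hold for all $\tau\le\bar\tau$:
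\[
\E\big[\Gamma^{2\exc(\omega)};\cL_\eps^c\big]\le n^{o(1)},\qquad\bP(\cT^c)=\negl.
\]
\end{lemma}
\begin{proof}
Explore the cluster $C_v$ of a vertex $v$, tossing one coin for each exposed edge. If $|C_v|=k$, then at least $k-1$ of the first $(d-1)k+1$ coins succeed. This has probability $O(\e^{-ck})$, on every $d$-regular graph.

Now generate $G$ during the exploration, and condition on the coins. While at most $k$ vertices are discovered, an exposed edge ends at one of them with probability at most $4k/n$. So, averaging over $G$, there is a constant $C$ such that for all $j\ge1$
\[
\Pr[\exc(C_v)\ge j]\le\sum_kO(\e^{-ck})\binom{dk}j\Big(\frac{4k}n\Big)^j\le\Big(\frac{Cj}n\Big)^j.
\]
The last step uses $\sum_k\e^{-ck}k^{2j}\le\e^{O(j)}(2j)!$.

For fixed $G$ the events $\{\exc(C_v)\ge j\}$ are increasing, and distinct clusters witness them on disjoint edge sets. The BK inequality~\cite{BK} bounds the probability that increasing events occur disjointly by the product of their probabilities. Hence, for $u\ge1$,
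\[
\E\big[u^{\exc(\omega)};\text{ every cluster has excess}\le J\big]\le\exp\Big(\sum_v\sum_{1\le j\le J}u^j\,\bP(\exc(C_v)\ge j)\Big).
\]
The exponent increases with $\tau$. If $CuJ\le n/2$, its mean over $G$ at $\bar\tau$ is at most $Cu\sum_jj2^{1-j}=4Cu$. So whp it is at most $u\log\log n$.

Taking $u=\Gamma^2$ and $J=d\eps n$ proves the first claim. For the second, clusters larger than $\ell$ have negligible probability. Take $u=\sqrt{\log n}$ and $J=d\ell$. Markov's inequality bounds the rest of $\bP(\cT^c)$ by $n^{-C_0/2+o(1)}$.
\end{proof}

\subsection{Vertex-edge statistics}
\begin{lemma}\label{lem:ISmax}
When the fixed point of Lemma~\ref{lem:fixed} exists, it maximises $\Phi$, with value $\Psi$. There is no other maximiser, except for its mirror image when $s=0$.
\end{lemma}
\begin{proof}
As in Lemma~\ref{lem:HCmax}, maximisers are interior. The critical-point equation is~\eqref{eq:fixed}, and averaging its logarithm under $p$ gives $\Phi(p)=\Psi$. For $s>0$, spin reversal shows that a maximiser has $\alpha_1\ge1/2$, and no fixed point is balanced. For $s=0$ we have $W>d/(d-2)$. At the balanced fixed point, move mass from $p_{00}$ to $p_{11}$. The second derivative of $\Phi$ is $8(1-1/d)-4(1+1/W)>0$, so that point is not a maximiser.
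\end{proof}

\subsection{Proof of Theorems~\ref{thm:graphIS} and~\ref{thm:graphRC}}
\begin{proof}
Fix a \emph{central} parameter: $s\ge0$ for Ising, $\beta\ge\beta_c$ for the ordered phase, or $0\le\beta\le\beta_c$ for the disordered phase. We prove (P1) and (P2) uniformly on a neighbourhood of it that does not depend on $C_0$. Compactness then gives the theorems, and the neighbourhoods of $\beta_c$ supply $\delta$.

On a small neighbourhood, $\tau\le\bar\tau<1/(d-1)$ and $\Gamma$ is bounded. The density, $\alpha_1$ or $\fm$, stays strictly on the correct side of the phase threshold. Take $\eps$ from Lemma~\ref{lem:cycles}, and write $\cL=\cL_\eps$.

\emph{Property \textup{(P2)}.} Lemma~\ref{lem:cycles} bounds $\bP(\cT^c)$. Except with negligible probability, $\omega\in\cT$ and $|\omega|=\tau m+o(n)$. Condition on such an $\omega$. By (G2), all but $o(n)$ edges outside $\omega$ join different clusters. So the expected fraction of ones in $\sigma$ is $\alpha_1$, and the expected fraction of edges in $F$ is $\fm+o(1)$. Changing one cluster colour or one $\xi_e$ changes $|X|$ by at most $d\ell$. The bounded differences inequality gives (P2).

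\emph{Large clusters.} Assume for now that the central parameter is not $\beta=0$. Let $\hat\bP=\rho_0\bP$, so that $\hat\bP\ge\bP$. The measure $\e^{m\Psi}\hat\bP$ is a system as in Lemma~\ref{lem:moment}, with marks $\omega_e$ or $(\omega_e,F_e)$. Its functional is that of the spins alone, minus the conditional relative entropy of the marks with respect to their prescribed law.

By Lemma~\ref{lem:ISmax} or its mirror image, at the central parameter this functional has a unique maximiser on the closure of the phase. It is our fixed point, with the prescribed marks. If the edges of $\omega$ are declared open, then $D$ is $\tau$ times the identity, so the maximiser is subcritical. Lemma~\ref{lem:moment} and Markov's inequality give, whp,
\begin{equation}\label{eq:nolarge}
\hat\bP(X\in\Lambda,\ \cL)\le\e^{-cn}.
\end{equation}
The measure $\hat\bP$ is a product of $m$ edge factors, which have fixed support and are continuous in the parameter. So~\eqref{eq:nolarge} persists on a neighbourhood, with a smaller $c$.

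\emph{Reduction of \textup{(P1)}.} It suffices to prove (P1) with $\cT$ replaced by some event $\cT'\subseteq\cL^c$ whose complement is $\bP$-negligible. Indeed, by Cauchy--Schwarz and Lemma~\ref{lem:cycles},
\[
\E[\rho;\cT\oplus\cT']\le\E\big[\Gamma^{2\exc(\omega)};\cL^c\big]^{1/2}\,\bP(\cT\oplus\cT')^{1/2}=\negl.
\]

\emph{Ising, and the disordered phase.} By~\eqref{eq:expansion}, \eqref{eq:ref} and~\eqref{eq:RCexp}, we have $w(x)=\e^{m\Psi}\E[\rho;X=x]$. Take $\cT'=\{X\in\Lambda\}\setminus\cL$. We must show that $\E[\rho;X\in\Lambda,\cL]$ is negligible. For Ising this is~\eqref{eq:nolarge}. In the disordered phase $F=\omega$, so $\cL$ is an event about $F$, and we combine~\eqref{eq:nolarge} with the inequality in~\eqref{eq:ref}.

Near $\beta=0$ we argue directly. There $\pi_G$ is dominated by subcritical percolation with parameter $1-\e^{-\beta}$. So $\cL$ has exponentially small weight relative to $\cL^c$, and $\E[\rho;\cL^c]\le n^{o(1)}$ by Lemma~\ref{lem:cycles}.

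\emph{The ordered phase.} Here we must also locate the giant component of $F$. We use the following theorem of Bollob\'as and Riordan~\cite[Theorem 2]{BR}. Let $Y$ be a bounded degree distribution with $\E[Y(Y-2)]>0$. There is $\vartheta>0$ such that, for each $\eps'>0$, a configuration model whose empirical degree law is close enough to $Y$ has the following property except with exponentially small probability. One component contains more than a $\vartheta$ fraction of the vertices, and no other contains more than an $\eps'$ fraction.

Condition on the spins and on statistics near the maximiser, as in Lemma~\ref{lem:moment}. The edges of $F$ with colour $1$ then form a uniform pairing of a uniform subset, of given size, of the half-edges with colour $1$. Their degree law is close to $\mathrm{Bin}(d,\mathfrak p)$ except with exponentially small probability. By~\eqref{eq:super} the theorem applies. Components of colour $0$ lie inside clusters of $\omega$, so Lemma~\ref{lem:moment}(b) controls them.

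Choose the constants in this order. Take $\eps<\vartheta/4$, and then $c$ as in~\eqref{eq:nolarge}. Then take $\eps'\le\eps$ from (G2) with $\gamma=c/(2\log q)$. Call $F\in\Lambda$ \emph{regular} if one component has more than $\eps n$ vertices and all others have at most $\eps'n$. The previous paragraph, Lemma~\ref{lem:moment} and Markov's inequality show that whp
\[
\hat\bP(F\in\Lambda,\ F\text{ not regular})\le\e^{-c'n}
\]
for some $c'>0$. Again this persists on a neighbourhood. By~\eqref{eq:ref}, the irregular sets in $\Lambda$ have total weight at most $\e^{m\Psi-c'n+o(n)}$. By (P2) and $\bP\le\hat\bP$, the event $\cT'=\{F\text{ regular}\}\setminus\cL$ has $\bP$-negligible complement.

Forcing one component to have colour $1$ divides the first sum in~\eqref{eq:ref} by $q$. So for regular $F$,
\[
w(F)=q\e^{m\Psi}\,\E[\rho;\ X=F,\ \text{the largest component of $F$ has colour }1].
\]
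On this event $Q^{\exc(F_0)}\le\e^{cn/2}$, by the choice of $\eps'$. So by~\eqref{eq:nolarge}, states in $\cL$ contribute at most $\e^{-cn/2}$ to these expectations in total. Outside $\cL$ the colour condition holds automatically, because $F_0\subseteq\omega$. This proves (P1) for $\cT'$, with scale $q\e^{m\Psi}$.
\end{proof}

\end{document}
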